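\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\size}[1]{\left\vert #1\right\vert}
\newcommand{\capt}{\mathrm{capt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Sharp asymptotics for the length of a game of Cops and Robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capture time of a graph with cop number $k$ is the number of rounds that $k$ cops need to catch a robber under optimal play. On $n$ vertices it is at most $n\binom{n+k-1}{k}$, the number of configurations of the game. Kinnersley and, independently, Brandt, Emek, Uitto, and Wattenhofer proved that this bound has the right order of magnitude for fixed $k\ge2$. We show that it is asymptotically exact: for every fixed $k\ge 2$, the maximum capture time is
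\[
\frac{n^{k+1}}{k!}+O(n^k\log^4 n).
\]
Thus an optimally played game can pass through almost every configuration. Our bounds are uniform in $k$. The maximum is $(1+o(1))n^{k+1}/k!$ whenever $2\le k=o(n^{1/3})$, and it is $((1+o(1))n)^{k+1}/k!$ whenever $2\le k=o(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Cops and Robbers} is played on a finite graph $G$ by a team of $k$ cops and one robber, who see each other throughout. The cops pick their vertices, the robber picks his, and play continues in \emph{rounds}. In a round, first every cop and then the robber either crosses an edge or stays put. Several cops may share a vertex, and the cops win as soon as one of them shares a vertex with the robber. The game is due to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}. The least number of cops who can force a win is the \emph{cop number} $c(G)$, first studied by Aigner and Fromme~\cite{AF84}.

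The \emph{capture time} $\capt(G)$, introduced by Bonato, Golovach, Hahn, and Kratochv\'il~\cite{BGHK09}, is the least $t$ such that $c(G)$ cops can force a win within $t$ rounds. Write $\capt(n,k)$ for the largest capture time of an $n$-vertex graph with cop number $k$. Counting configurations gives $\capt(n,k)\le n\binom{n+k-1}{k}$; see \cite{BI93,Kin18}. For one cop this is far from the truth, since $\capt(n,1)=n-4$ for $n\ge7$ by \cite{BGHK09} and Gaven\v{c}iak~\cite{Gav10}.

For fixed $k\ge2$, Kinnersley~\cite{Kin18} proved that $\capt(n,k)=\Theta(n^{k+1})$, by constructing graphs with capture time at least $(n/(40k^4))^{k+1}$. Independently, Brandt, Emek, Uitto, and Wattenhofer~\cite{BEUW20} obtained a lower bound of the form $(n/(\alpha k))^{k+1}$, where $\alpha$ is an absolute constant and $k$ may be as large as a constant multiple of $\sqrt n$. We know of no better lower bound. Both constructions confine each cop and the robber to separate parts of the graph. Players so confined have at most $(n/(k+1))^{k+1}$ configurations, which is smaller than the counting bound by a factor of more than $e^k$. A similar gap arises in the bridge-burning variant of the game, for which Herrman, van Hintum, and Smith~\cite{HHS20} suggested that the correct dependence on $k$ is $1/k!$.

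We close the gap for the ordinary game. Our main result, Theorem~\ref{thm:main}, implies that
\[
\lim_{n\to\infty}\frac{\capt(n,k)}{n^{k+1}}=\frac1{k!}\qquad\text{for every }k\ge2 .
\]
It also determines the error in the counting bound up to a logarithmic factor: for fixed $k$, this error is $\Omega(n^k)$ and $O(n^k\log^4n)$. For growing $k$, the theorem gives an asymptotic formula when $k=o(n^{1/3})$. When $k\to\infty$ and $k=o(\sqrt n)$, it gives $\capt(n,k)=((e+o(1))n/k)^{k+1}$, which identifies the best value of $\alpha$ in that range. Meyniel's conjecture predicts that every connected graph has cop number $O(\sqrt n)$; see \cite{Erd26} for its history and for recent progress.

Following the plan of \cite{Kin18}, we first build a long instance of a more flexible game and then simulate it on an ordinary graph. From \cite{Kin18,BEUW20} we also take the idea of punishing a stray cop by letting the robber escape and restart the game. The main new difficulty is that almost every vertex must now be used by the robber and by every cop. We therefore put all the players on a single circular track, and we develop a simulation that only adds a few vertices, instead of replacing each vertex by many copies.

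Section~\ref{sec:prelim} states the main theorem and introduces the auxiliary game, and Section~\ref{sec:model} gives the simulation. In Section~\ref{sec:counter} we build the track and analyze play on it. We prove the main theorem in Section~\ref{sec:main} and discuss what remains open in Section~\ref{sec:open}.

Graphs are simple and undirected, $N[v]$ is the closed neighborhood of $v$, and logarithms have base $2$. A cop on $v$ \emph{defends} the vertices of $N[v]$. A \emph{configuration} consists of the robber's vertex and the multiset of the cops' vertices. Implied constants are absolute unless $k$ is said to be fixed.

\section{Preliminaries and Overview}\label{sec:prelim}

Our goal is the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k,n\ge2$, and put
\[
E=C\min\bigl\{k^5\log^4n,\ \sqrt{kn}+k^2\bigr\}.
\]
If $n>E$, then
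\[
\frac{(n-E)^{k+1}}{k!}\le\capt(n,k)\le n\binom{n+k-2}{k}.
\]
The lower bound holds even for connected graphs.
\end{theorem}

The upper bound is the usual counting argument, with finished games left out.

\begin{prop}\label{prop:upper}
An $n$-vertex graph with cop number $k$ has capture time at most $n\binom{n+k-2}{k}$.
\end{prop}
\begin{proof}
There are $n\binom{n+k-2}{k}$ configurations with no cop on the robber's vertex. Let $W_t$ consist of those from which the cops, moving first, can win within $t$ rounds. Then $\emptyset=W_0\subseteq W_1\subseteq\cdots$, and $W_{t+1}$ is obtained from $W_t$ by a rule that does not depend on $t$. So the sequence grows strictly until it becomes constant, and the bound follows.
\end{proof}

For the lower bound we use a game in which the cops must obey rules that depend on the robber's position. Fix $k\ge2$. A \emph{board} consists of
\begin{itemize}
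\item a graph $M$;
\item a nonempty family of nonempty subsets of $V(M)$, called \emph{zones}, whose union we denote by $T$;
\item a nonempty set of \emph{start vertices} in $V(M)\setminus T$;
\item a list of \emph{rules} $(R;\mathbf A^1,\mathbf A^2)$, where $R\subseteq T$ is the \emph{trigger} and each $\mathbf A^\alpha=(A^\alpha_1,\dots,A^\alpha_k)$ is a tuple of subsets of $V(M)$.
\end{itemize}
The cops \emph{fit} $\mathbf A^\alpha$ if they can be numbered so that cop $i$ is in $A_i^\alpha$ for all $i$. A configuration is \emph{legal} if, for every rule whose trigger contains the robber, the cops fit $\mathbf A^1$ or $\mathbf A^2$. In particular, for disjoint sets $X$ and $Y$, one rule can express either of the following:
\begin{itemize}
\item no cop is in $X$;
\item if some cop is in $X$, then all the other cops are in $Y$.
\end{itemize}
The \emph{cost} of a board is the number of zones plus the number of pairs consisting of a rule and a zone that meets its trigger.

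In the \emph{regulated game}, the robber begins by choosing a vertex of $T$. On their first turn the cops place themselves on start vertices. The two sides then move alternately in $M$ as usual, except that the robber must stay in $T$. A cop turn is \emph{legal} if it ends in a legal configuration. The robber is \emph{free} if some zone contains him and no cop. He is \emph{tagged} if one cop lies in every zone that contains him.

A board is \emph{cop-win} if the cops can force one of their turns to end with the robber tagged, all their earlier turns being legal. It \emph{lasts $t$ rounds} if every zone contains an initial vertex from which the robber can guarantee the following: for each $\tau\le t$, if the first $\tau-1$ cop turns are legal, then he is free at the end of cop turn $\tau$.

\begin{theorem}\label{thm:model}
Let $k\ge2$. Suppose that a board with graph $M$ and cost $m$ is cop-win and lasts $t$ rounds. For every $n\ge\size{V(M)}+150k(k+m)$ there is a connected $n$-vertex graph $G$ with $c(G)=k$ and $\capt(G)\ge t$.
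\end{theorem}

In our boards, all but a few vertices lie on a circular track with $N$ vertices, around which the robber runs at full speed. The distance by which a cop trails him is her \emph{lag}. A cop can increase her lag at will, but she can decrease it only by taking a shortcut, which gains one unit. The rules allow a shortcut only when all cops farther back are being sent to almost the largest possible lag. Hence the sorted list of lags behaves like a counter that runs down in lexicographic order. It takes about $N^k/k!$ values, and each value lasts $N$ rounds.

We must also prevent a cop from falling a whole lap behind, which would turn a large lag into a small one. We do this in two ways, which give the two terms in the definition of $E$.

\section{Modeling Regulated Games with Ordinary Graphs}\label{sec:model}

In this section we prove Theorem~\ref{thm:model}. The graph $G$ consists of $M$, two disjoint copies of a structure called a \emph{wing}, and $k$ \emph{starters} $s_1,\dots,s_k$. The starters play the role of the cop starter vertices of \cite{Kin18}. Each wing shelters the robber in part of a finite plane; planes were used for a similar purpose by Mamino~\cite{Mam13}.

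Choose a prime $q$ with $5k+m\le q\le2(5k+m)$. Call points $(x,y)$ and $(x',y')$ of $\F_q^2$ \emph{related} if $y+y'=xx'$, and call $\{x\}\times\F_q$ \emph{column $x$}. Every point is related to exactly one point of each column, possibly itself. Two distinct points have at most one common relative, and they have none if they lie in the same column.

A wing contains the following points.
\begin{itemize}
\item The \emph{core} consists of columns $1,\dots,5k$.
\item Each zone $F$ receives a new column, in which we choose $k+1$ points, the \emph{exits} of $F$. For one of the zones we instead take all $q$ points of its column. Each exit of $F$ is joined to all of $F$.
\item Each pair consisting of a rule with trigger $R$ and a zone $F$ that meets $R$ receives one point in a new column. This \emph{checkpoint} is joined to all of $R\cap F$.
\end{itemize}
This uses $5k+m$ columns. For any of these points $v$, let $e_j(v)$ be its relative in column $j$ of the core. We call $e_1(v),\dots,e_{5k}(v)$ the \emph{options} of $v$, and we join $v$ to each of them other than itself.

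Read the indices $j$ modulo $5k$. For $0\le\alpha\le4$ and $1\le i\le k$, the $i$th \emph{band} with \emph{offset} $\alpha$ is
\[
I_i^\alpha=\{5i+\alpha-4,\dots,5i+\alpha\}.
\]
Each exit and each checkpoint has two \emph{crews} of $k$ further vertices in its wing.

The crews of an exit $z$ are its \emph{catchers}, with offset $\alpha=3$, and its \emph{ushers}, with offset $\alpha=4$. The first member of each crew is private to $z$ and is joined to $e_j(z)$ for $j\in I_1^\alpha$. These two private vertices form a triangle with $z$. For $i\ge2$, the $i$th member of each crew is shared by all exits of the wing and is joined to all core vertices of the wing in the columns $I_i^\alpha$. Every catcher is joined to all of $V(M)$, and every usher is joined to all start vertices.

Now let $z$ be the checkpoint for the rule $(R;\mathbf A^1,\mathbf A^2)$ and the zone $F$. Its crews have offsets $\alpha=1$ and $\alpha=2$. Their members, called \emph{guards}, are all private to $z$. The $i$th guard with offset $\alpha$ is joined to $e_j(z)$ for $j\in I_i^\alpha$ and to all of $A_i^\alpha\cup(R\cap F)$. In addition $z$ has $5k$ private \emph{helpers}, the $j$th of which is joined to $e_j(z),e_{j+1}(z),e_{j+2}(z)$ and to all of $V(M)$. The checkpoint, its guards, and its helpers form a clique.

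Finally, join $s_i$ to all ushers and to the core vertices in the columns $I_i^0$, in both wings. Join $s_1$ to the catchers of the first wing and $s_2$ to the catchers of the second. Also join $s_1$ to all of $V(M)$ and to all checkpoints, guards, and helpers. This completes $G$.

Cops on the starters defend exactly the vertices that are not exits. Since each exit is adjacent to an usher and each usher to all starters, $G$ is connected. A wing has at most $(5k+3)q+(7k+1)m+2k$ vertices, so
\[
\size{V(G)}\le\size{V(M)}+150k(k+m).
\]

\begin{lemma}\label{lem:options}
Let $v$ be a core vertex, exit, or checkpoint. Suppose that at most $k$ cops, none of them on $v$, defend all options of $v$. Then there are exactly $k$ cops, and they occupy the starters or a crew of $v$. (Core vertices have no crews.)
\end{lemma}
\begin{proof}
A cop in $M$ or in the other wing defends no option of $v$. A cop on another core vertex defends at most two: her own vertex and a common relative. A cop on an exit or checkpoint $z\ne v$, or on a vertex private to $z$, defends at most one. A cop on a helper of $v$ defends three.

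The remaining vertices are the starters, the shared crew members of the wing, and the private crew members of $v$. A cop on one of these defends exactly the five options indexed by its band, and different vertices have different bands. As there are $5k$ options, there must be $k$ cops on such vertices, and their bands must partition $\Z_{5k}$. Consecutive bands in a partition have the same offset $\alpha$. If $\alpha=0$, the cops occupy the starters. Otherwise the cop with band $I_1^\alpha$ is on a private member of a crew of $v$, and the cops occupy that crew.
\end{proof}

\begin{lemma}\label{lem:cops}
If the board is cop-win, then $k$ cops win on $G$.
\end{lemma}
\begin{proof}
It is enough to end a cop turn defending the robber's closed neighborhood. The cops begin on the starters, so we may assume that the robber begins on an exit $z$ of some zone $F$. They move to the ushers of $z$, where they defend $N[z]\setminus F$. The robber must move into $F$. The cops regard this as his initial choice in the regulated game and follow their strategy there.

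Suppose that after a legal turn the robber moves to a vertex $v\notin T$. The possibilities are as follows.
\begin{itemize}
\item If $v$ is $s_1$, a catcher, or a helper, then every cop already defends $v$.
\item If $v$ is an exit, the cops move to its catchers and defend $N[v]$.
\item If $v$ is a checkpoint, then the robber was in the trigger of its rule. By legality the cops can move to one of its crews, where they defend $N[v]$.
\item If $v$ is a guard, two cops move to helpers of the same checkpoint that cover the five core neighbors of $v$. They then defend $N[v]$.
\item If $v\in V(M)\setminus T$, then $v$ is adjacent to no exit. One cop moves to $s_1$ while another stays in $M$. The latter defends all catchers, and the former defends the rest of $N[v]$.
\end{itemize}

If the robber stays in $T$, the strategy eventually calls for a move by which some cop tags him. She makes that move, while another cop goes to $s_1$. The tagging cop defends all catchers and all exits adjacent to the robber, and the cop on $s_1$ defends the rest of his closed neighborhood.
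\end{proof}

\begin{lemma}\label{lem:robber}
Fewer than $k$ cops cannot win on $G$. If the board lasts $t$ rounds, then the robber can survive $t$ cop turns on $G$ against $k$ cops.
\end{lemma}
\begin{proof}
With the cops to move, call the robber \emph{safe} if his vertex $v$ is undefended and one of the following holds:
\begin{enumerate}
\item[(a)] $v$ is a core vertex;
\item[(b)] $v$ is an exit, and the cops cannot occupy its catchers in one move;
\item[(c)] $v$ is a checkpoint, and the cops can occupy neither the starters nor a crew of $v$ in one move.
\end{enumerate}
When the cops occupy the starters, every exit is safe, because one of $s_1,s_2$ is adjacent to no catcher of its wing. Applying Lemma~\ref{lem:options} to an unoccupied core vertex therefore shows that the robber has a safe initial vertex. Against fewer than $k$ cops, the same lemma lets him remain on undefended core vertices forever.

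Suppose now that there are $k$ cops, that the robber is safe on $v$, and that the cops move. If an option of $v$ is undefended, he goes there and is safe. If the cops occupy the starters, then $v$ is a core vertex or an exit. Every core vertex has a neighbor in the full column of exits, so he can move to or remain on an exit, and he is safe. By Lemma~\ref{lem:options}, the only other possibility is that $v$ is an exit of a zone and the cops occupy its ushers. In that case he moves into the zone and starts his strategy for the regulated game. Note that the only neighbors of ushers in $M$ are the start vertices.

He follows this strategy for as long as all cops end their turns in $M$ and those turns are legal. Consider one of the first $t$ cop turns of this phase. If some cops end it outside $M$, imagine that they instead made arbitrary moves of the regulated game. The strategy then provides a zone $F$ that contains the robber and no cop. In particular he is not caught. (Nor has he just stepped onto a cop, since she could have stayed there.) We show that if the phase ends on this turn, then he can become safe.

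Suppose first that some cop is outside $M$. If she is in the first wing or on $s_1$, the robber chooses the second wing, and otherwise he chooses the first. She cannot reach any catcher of the chosen wing in one move. The zone $F$ has at least $k+1$ exits in that wing, and their closed neighborhoods are pairwise disjoint outside $F$. One of them is therefore undefended. He moves there, and (b) holds.

Suppose instead that all cops are in $M$ but violate a rule. The checkpoint for this rule and $F$, in either wing, is adjacent to the robber and undefended. No cop is in $F$ and the cops fit neither tuple of the rule, so they cannot occupy either crew in one move. They cannot occupy the starters, since $s_2$ has no neighbor in $M$. He moves to the checkpoint, and (c) holds.

Thus the robber cannot be caught until he has survived $t$ cop turns in a single phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
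Add isolated vertices to $M$, neither in zones nor among the start vertices, until the graph $G$ has exactly $n$ vertices. This affects neither the regulated game nor its cost. Now apply Lemmas~\ref{lem:cops} and~\ref{lem:robber}.
\end{proof}

\section{A Counter on a Single Track}\label{sec:counter}

We next describe the graph $M$ and the conditions that the cops will have to obey. The conditions are translated into rules in Section~\ref{sec:main}.

Let $D$ be a finite set of positive integers with maximum $w$, and put $\mu=12w+1$. Let $\beta$ be a positive multiple of $\mu$, and let $N\ge10\beta+kw$ be a multiple of $\beta$ that is coprime to $w$. The \emph{track} has vertex set $\Z_N$, with $x$ adjacent to $x\pm\delta$ for $\delta\in D$. We divide it into \emph{blocks} $Z_b=[b\beta,(b+1)\beta)$, with indices modulo $N/\beta$. In inequalities and divisibility statements, the robber's vertex $r$ is read as an integer in $[0,N)$.

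The graph $M$ consists of the track and the following vertices, where $i$ ranges over $\Z_\mu$.
\begin{itemize}
\item For $0\le j<w$, the \emph{shortcut} $\sigma_j$ is adjacent to the track vertices $j-w$ and $j+w+1$.
\item The \emph{siding} has vertices $p_{\ell,i}$ on \emph{levels} $\ell=1,2,3$, with edges $p_{1,i}p_{2,i+w}$, $p_{2,i}p_{3,i+w}$, and $p_{3,i}p_{3,i+w}$. Every vertex of level $1$ is adjacent to the track vertices in $[-2w,-w)$.
\item The \emph{release vertex} $h$ is adjacent to all of level $3$ and to the track vertex $3\beta+w$.
\item The \emph{lounge} is a clique with vertices $d_i$. We join $d_i$ to $p_{\ell,i'}$ whenever $i\ne i'+w$.
\item The \emph{finishing vertex} $f_i$ is adjacent to the whole lounge and to every track vertex $c$ with $(i-c)\bmod\mu\in[4w,9w]$.
\item The vertex $\omega$ is adjacent to all finishing vertices.
\end{itemize}
The start vertices are those of level $3$. The set $T$ consists of the track and $\omega$, so a robber who begins on the track remains there. Every zone will contain $\omega$, so a cop who reaches $\omega$ tags the robber.

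Suppose that the robber is on the track vertex $r$, and let $b=\lfloor r/\beta\rfloor$. A cop turn is \emph{proper} if the following hold at its end.
\begin{enumerate}
\item[(C1)] A vertex $p_{\ell,i}$, $d_i$, or $f_i$ is occupied only if $i\equiv r\pmod\mu$. The vertex $h$ is occupied only if $r=0$. A shortcut or a vertex of level $1$ is occupied only if $2\beta\le r<N-2\beta$, and a shortcut only if also $w\mid r$.
\item[(C2)] If a cop is on a shortcut, then every other cop is on level $2$, in the lounge, or on the track in $[w,b\beta)$.
\item[(C3)] If a cop is on a finishing vertex, then every other cop is in the lounge or in $Z_{b-4}\cup Z_{b-3}$.
\end{enumerate}
If the robber is on $\omega$, every turn is proper.

We say that the robber \emph{runs} when he moves from $r$ to $r+w$. While he runs, the residues in (C1) make the siding a one-way path; compare the cyclic layers that simulate directed edges in \cite{Kin18}. The lounge receives any cops who are in the siding when he fails to run.

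A track vertex is its own \emph{position}. Give level $1$ the position $-w$, give $\sigma_j$ the position $j$, and give $h$ the position $3\beta$. At the end of a cop turn, a cop with position $c$ has \emph{lag} $(r-c)\bmod N$, and a cop on level $2$ or $3$ has lag $\infty$. Put
\[
L=3\beta+5w,\qquad U=N-3\beta .
\]
After a proper turn, a cop on $h$ has lag $U$.

\begin{lemma}\label{lem:win}
The cops can bring a cop to $\omega$, with all earlier turns proper. If the robber is on the track, they can do so in such a way that at the end of each earlier turn all cops on the track have lags in $[L,U]$, and no cop ever waits on a shortcut or finishing vertex.
\end{lemma}
\begin{proof}
If the robber is on $\omega$, a cop simply walks there through the lounge and a finishing vertex. Assume that he is on the track. We write $r$ for his current vertex and reduce subscripts modulo $\mu$. The cops start on $p_{3,r}$. Call a cop \emph{close} if she is on the track with lag in $[L,L+3w]$. The \emph{default moves} are these.
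\begin{itemize}
\item A close cop copies the robber's last step. Any other cop on the track advances by $w$. Her lag is unchanged if the robber ran, and otherwise drops by between $1$ and $2w$.
\item If the robber ran, a cop on level $\ell$ goes to $p_{\min\{\ell+1,3\},r}$, except that she goes to $h$ if $\ell=3$ and $r=0$. If he did not run, she goes to $d_r$.
\item A cop in the lounge goes to $d_r$.
\item A cop on $h$ goes to $3\beta+w$, where her lag is in $[U-2w,U]$.
\item A cop on $\sigma_j$ goes to $j+w+1$. Her lag drops by between $1$ and $2w+1$.
\end{itemize}
The cops depart from these moves in two situations.

\emph{Carrying.} Suppose that the robber has just run to a multiple $r$ of $w$, that all cops outside the lounge are on the track, and that their largest lag exceeds $L+3w$ and lies in $(r,r+w]$. Call the cops with lags in $(r,r+w]$ the \emph{rear} cops; they stand in $[-2w,-w)$. One rear cop of least lag makes her default move, say to $j-w$, and the other rear cops go to $p_{1,r}$. If the robber runs again, the chosen cop moves to $\sigma_j$ on the next turn, and we call the carry \emph{completed}. All other moves are default moves.

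Here $L+2w<r<U$, so both turns satisfy (C1). When the chosen cop is on $\sigma_j$, the robber is on $r+w$ and the other rear cops are on level $2$. The cops on the track have lags in $[L,r]$, so they lie in $[w,r+w-L]$. Since $L>\beta$, condition (C2) holds. The chosen cop returns to the track with lag at least $(r+1)-(2w+1)>L$. Thus default moves and carries are proper and keep all lags on the track in $[L,U]$.

\emph{Finishing.} Suppose that a turn ends with every cop close or in the lounge. After the robber moves to $r$, a close cop on $c$ satisfies $(r-c)\bmod N\in[L-w,L+4w]$, and hence $(r-c)\bmod\mu\in[4w,9w]$. So every cop is adjacent to $f_r$. One cop moves there, while the others make default moves. Since $8w<\beta$, the close cops now lie in $Z_{b-4}\cup Z_{b-3}$, and the turn is proper. On the next turn the cop on $f_r$ moves to $\omega$.

Suppose that the finishing situation never arises. No cop leaves the lounge, so from some time on the set of cops outside it is constant and nonempty. After that time the robber runs whenever the siding is occupied. Hence every carry either is completed or has only one rear cop and consists of default moves.

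Consider the lags of the cops outside the lounge, listed in nondecreasing order, at those turns that end with level $1$ and the shortcuts empty. Outside completed carries, no lag increases. Before a completed carry, the chosen cop and the cops that are not rear cops hold an initial segment of the list. None of their lags increases and one decreases, so the list decreases lexicographically. There are finitely many lists, so the list is eventually constant.

From then on no cop is on level $2$ or $3$, since she would reach $h$ and her lag would drop. So eventually all cops outside the lounge are on the track. One of them is not close, and her lag does not drop, so the robber always runs. As $w$ is coprime to $N$, he reaches the multiple $r$ of $w$ for which the largest lag lies in $(r,r+w]$. A carry is then completed, a contradiction.
\end{proof}

We now show that the cops cannot run the counter much faster. Call an integer vector $(v_1,\dots,v_k)$ \emph{spread} if $v_1>6\beta$, $v_k<U$, and $v_{i+1}\ge v_i+w$ for all $i<k$. The number of spread vectors is
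\begin{equation}\label{eq:B}
B=\binom{N-9\beta-1-(k-1)(w-1)}{k}\ge\frac{(N-9\beta-kw)^k}{k!}.
\end{equation}

\begin{lemma}\label{lem:slow}
Let the robber start on the track and always run, and let $t\le NB$. Suppose that the first $t$ cop turns are proper and that none ends with a cop on the track whose lag is at least $N-4w$. Then at the end of each of these turns, the lounge, the finishing vertices, and $\omega$ are unoccupied, and every cop has lag at least $6\beta$.
\end{lemma}
\begin{proof}
The conclusion holds on the first turn. Suppose that it holds before turn $\tau$, where $2\le\tau\le t$. Everything below concerns turns up to and including $\tau$.

Neither $w$ nor $2w$ is divisible by $\mu$. So (C1) forces a cop on level $1$ to move to level $2$ or the track, a cop on level $2$ to move to level $3$, and a cop on level $3$ to move within level $3$ or to $h$. In particular no cop reaches the lounge, and none reaches $\omega$.

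A move between vertices with positions changes the position by some $\delta$ with $|\delta|\le w+1$, and $\delta=w+1$ only for a move from $\sigma_j$ to $j+w+1$. Before the move the lag lies in $[6\beta,N-4w)$, by our assumptions and (C1). Hence the lag changes by exactly $w-\delta$, with no reduction modulo $N$. Call the minimum of a cop's lag and $U$ her \emph{capped lag}. We conclude that a capped lag can decrease only when the cop leaves a shortcut, and then by at most $1$.

After turn $\tau$, every cop not on a finishing vertex therefore has lag at least $6\beta-1$, whereas a cop in $Z_{b-4}\cup Z_{b-3}$ has lag less than $5\beta$. By (C3) and $k\ge2$, no cop is on a finishing vertex. It remains to bound the lags.

For a list $\mathbf a$ of $k$ lags, let $\Phi(\mathbf a)$ be the number of spread vectors that are lexicographically at most the nondecreasing rearrangement of $\mathbf a$. This function is nondecreasing in each entry. It depends only on the capped lags, since all entries of spread vectors are less than $U$.

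A \emph{period} extends from a cop turn with $r=0$ to the next such turn, $N$ rounds later. We claim that during a period, neither $\Phi$ nor any capped lag falls more than $1$ below its value at the start of the period.

This is clear until a shortcut is occupied. Suppose that this first happens with the robber on $r$, and let $a\in(r-w,r]$ be the lag of the cop on the shortcut. By (C2), each other cop is on the track with lag at most $r-w$ or is on level $2$. Let $a_1\le\dots\le a_s$ be the lags of the former. The latter were on level $1$ one turn earlier, with lag $r$. So at the start of the period $\Phi$ was at most $\Phi(\mathbf a^+)$, where
\[
\mathbf a^+=(a_1,\dots,a_s,a,r,\dots,r).
\]

Within a period the robber visits the multiples of $w$ in increasing order. If a shortcut is occupied later in the period, he is thus on some $r'\ge r+w$, and a cop who then leaves it has lag at least $r'-w\ge r$. Also, the cops on level $2$ keep capped lag $U$ for the rest of the period, since $h$ is available only when $r=0$. This proves the claim for capped lags, and shows that for the rest of the period $\Phi$ is at least $\Phi(\mathbf a^-)$, where
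\[
\mathbf a^-=(a_1,\dots,a_s,a-1,\infty,\dots,\infty).
\]
Both vectors are nondecreasing. A spread vector $\mathbf v$ with $\mathbf a^-<\mathbf v\le\mathbf a^+$ must begin with $a_1,\dots,a_s,a$. It can have no further entry, since that entry would be at most $r$ and at least $a+w>r$. So there is at most one such $\mathbf v$, which proves the claim.

Until the first period begins, all capped lags equal $U$, and so $\Phi=B$ at its start. Since $\tau\le NB$, turn $\tau$ either precedes the first period or lies in one of the first $B$ periods. At the start of such a period $\Phi\ge1$, so all lags exceed $6\beta$. By the claim, they are at least $6\beta$ after turn $\tau$.
\end{proof}

\section{Main Results}\label{sec:main}

We now turn the counter into a board in two ways. In the first, the track is a cycle, and an extra condition keeps the cops out of the stretch just ahead of the robber.

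\begin{prop}\label{prop:thin}
There is an absolute constant $C_1$ such that, if $k\ge2$ and $n>E_1=C_1(\sqrt{kn}+k^2)$, then some connected $n$-vertex graph has cop number $k$ and capture time at least $(n-E_1)^{k+1}/k!$.
\end{prop}
\begin{proof}
Take $D=\{1\}$, so that $w=1$, $\mu=13$, and $\size{V(M)}=N+68$. The zones are the sets $Z_b\cup\{\omega\}$. For a robber in $Z_b$, we require (C1)--(C3) and also
\begin{enumerate}
\item[(C4)] no cop is in $Z_{b+1}\cup Z_{b+2}$.
\end{enumerate}
These conditions depend on $r$ only through its block, its residue modulo $13$, and whether $r=0$. This splits each block into at most $14$ classes. Each class is the trigger of three rules: one for (C1) and (C4) together, one for (C2), and one for (C3). Each trigger meets just one zone, so the cost is at most $43N/\beta$.

A cop in $Z_{b+1}\cup Z_{b+2}$ has lag greater than $U$. Hence the strategy of Lemma~\ref{lem:win} obeys (C4), and the board is cop-win.

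To see that the board lasts $NB$ rounds, let the robber start anywhere on the track and run. He is free after the first cop turn. Suppose that the first $\tau<NB$ turns are legal and that he is free after each of them. At the end of each, no cop is in his block or the next two, so Lemma~\ref{lem:slow} applies. Let $Z_b$ be his block at the end of turn $\tau$. Then no cop is in $Z_{b-1}\cup\dots\cup Z_{b+2}$, on a finishing vertex, or on $\omega$. By (C1), no cop off the track has a neighbor in $Z_b\cup Z_{b+1}$. So no cop can reach $Z_b\cup Z_{b+1}\cup\{\omega\}$ on turn $\tau+1$, and he is free after that turn.

Take $\beta=13\lceil\sqrt{kn}\rceil$. For $N\le n$ the cost is at most $4\sqrt{n/k}$. Let $N$ be the largest multiple of $\beta$ that is at most $n-68-150k^2-600\sqrt{kn}$. If $C_1$ is large enough, then $N-10\beta-k\ge n-E_1>0$. The result follows from Theorem~\ref{thm:model} and~\eqref{eq:B}.
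\end{proof}

This argument loses about $\beta$ possible lags and uses about $N/\beta$ rules, so its error cannot be brought below order $\sqrt n$. To do better we discard (C4). Instead we add edges to the track so that the robber can dodge the cops. If a cop falls back to him, he can then accompany her forever, and (C3) prevents the others from finishing. We also express (C2) and (C3) with far fewer rules, using the familiar technique of comparing numbers by hashing their binary prefixes (see \cite{KN97} for background).

\begin{prop}\label{prop:thick}
There is an absolute constant $C_2$ such that, if $k,n\ge2$ and $n>E_2=C_2k^5\log^4n$, then some connected $n$-vertex graph has cop number $k$ and capture time at least $(n-E_2)^{k+1}/k!$.
\end{prop}
\begin{proof}
By Erd\H{o}s and Tur\'an~\cite{ET41}, there is a set $D$ of $4k+1$ positive integers, with maximum $w=O(k^2)$, such that the sums $\delta+\delta'$ with $\delta\le\delta'$ in $D$ are all distinct. Use this set, take $\beta=\mu$, and let $N\equiv\mu\pmod{\mu w}$. Then $\beta\mid N$ and $N\equiv1\pmod w$.

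\smallskip
\emph{The zones.} We use a cover-free family, in the sense of \cite{EFF85}. Form a random set by taking each track vertex independently with probability $1/(k+1)$. It contains a given vertex and misses $k$ other given vertices with probability at least $1/(e(k+1))$. There are at most $N^{k+1}$ such requirements, so by the union bound some family of $O(k^2\log N)$ nonempty sets meets them all. Add $\omega$ to each set to obtain the zones. A robber on the track is then free whenever no cop is on his vertex or on $\omega$.

\smallskip
\emph{The rules.} Each of (C2) and (C3) has the form
\begin{equation}\label{eq:form}
\text{if a cop is in $X$, then every other cop is in $Y\cup J(r)$,}
\end{equation}
where $X$ and $Y$ are fixed disjoint sets off the track, and $J(r)$ is a possibly empty arc of $\Z_N$ not containing $r$. We treat both conditions in the same way.

Let $\lambda=\lceil\log N\rceil+1$. A \emph{dyadic interval} is a set $[a2^\ell,(a+1)2^\ell)\subseteq[0,N)$, where $a$ and $\ell$ are nonnegative integers. These intervals have at most $\lambda$ different lengths. The complement of $J(r)$ in $[0,N)$ consists of one or two intervals, so it is the union of a nonempty family $\mathcal D(r)$ of dyadic intervals with at most four of each length.

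A \emph{key} is a coloring of the dyadic intervals with $8k\lambda$ colors. For $Q\subseteq J(r)$ with $\size Q\le k$, call a key \emph{good} for $(r,Q)$ if no dyadic interval meeting $Q$ has the same length and color as a member of $\mathcal D(r)$. This asks that at most $4k\lambda$ pairs of distinct intervals receive different colors, so a uniformly random key is good with probability at least $1/2$. There are at most $(N+1)^{k+1}$ pairs $(r,Q)$. We may therefore fix $O(k\log N)$ keys that include a good key for every pair.

Replace each vertex of $X$ by one copy for each of these keys, with the same neighbors as the original. Let $X_\kappa$ be the set of copies for the key $\kappa$. For each key $\kappa$, length, and color, we introduce one rule. Its trigger is the set of track vertices $r$ such that $\mathcal D(r)$ has a member of that length and color under $\kappa$. It says that if a cop is in $X_\kappa$, then every other cop is in $Y$ or on a track vertex lying in no dyadic interval of that length and color under $\kappa$.

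These rules imply \eqref{eq:form}, once copies are identified with their originals. Conversely, suppose that a cop enters $X$ on a turn satisfying \eqref{eq:form}, and let $Q$ be the set of occupied track vertices. If she chooses a copy whose key is good for $(r,Q)$, then all these rules hold.

Condition (C1), applied to all copies, takes $\mu+3$ further rules. Every legal turn is now proper, and the strategy of Lemma~\ref{lem:win} can be played legally. So the board is cop-win. It has $O(k^2\log^3N)$ rules, cost $O(k^4\log^4N)$, and $N+O(k^3\log N)$ vertices.

\smallskip
\emph{The robber's strategy.} Here distances on the track are measured around the circle $\Z_N$, not in the graph. Let the robber be on $r$. We need three observations.
\begin{enumerate}
\item[(i)] If (C1) permits a cop on a shortcut, a vertex of level $1$, or $h$, then all track neighbors of that vertex are more than $4w$ from $r$. Indeed, they lie in $[-2w,2w]$ while $2\beta\le r<N-2\beta$, or the only one is $3\beta+w$ while $r=0$.
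\item[(ii)] If a proper turn ends with a cop on the track within $4w$ of $r$, then no finishing vertex is occupied. This follows from (C3).
\item[(iii)] A cop on a track vertex $r+x\ne r$, where $|x|\le N/2$, defends at most four of the vertices $r+\delta$ with $\delta\in D$. Indeed, she defends $r+\delta$ only if $x=\delta$, $x=\delta-\delta'$, or $x=\delta+\delta'$ for some $\delta'\in D$. By the choice of $D$, these equations allow at most one, one, and two values of $\delta$, respectively.
\end{enumerate}

The robber starts anywhere on the track and runs until a cop turn ends with a cop on the track within $4w$ of him. Assume that the cops play legally. For each earlier turn among the first $NB$, Lemma~\ref{lem:slow} shows that no cop is on a finishing vertex or $\omega$. With (i), this shows that neither $r+w$ nor $\omega$ is defended, so he is free after the following cop turn.

Now suppose that a legal turn ends with the robber free and a cop on the track within $4w$ of him. By (ii), no cop is on a finishing vertex, so $\omega$ is undefended. By (i), only cops on the track can defend his track neighbors. If some cop on the track is within $2w$ of him, he moves to an undefended vertex $r+\delta$, which exists by (iii). Otherwise all his track neighbors are undefended, and he moves distance $w$ toward a cop within $4w$.

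In both cases he reaches an undefended vertex $r'$ within $3w$ of a cop on a track vertex $c$, and he is free after the next cop turn. If that turn is legal, this cop remains on the track. Indeed, (i) excludes the shortcuts, level $1$, and $h$. The only finishing vertex allowed by (C1) is $f_{r'}$, and it is not adjacent to $c$ because
\[
(r'-c)\bmod\mu\in[0,3w]\cup[9w+1,12w].
\]
She therefore ends the turn within $4w$ of him, and the argument repeats. He stays free for as long as the cops play legally. Hence the board lasts $NB$ rounds.

\smallskip
\emph{The choice of $N$.} For $N\le n$, Theorem~\ref{thm:model} requires at most $N+C'k^5\log^4n$ vertices, where $C'$ is absolute. Take the largest $N\le n-C'k^5\log^4n$ with $N\equiv\mu\pmod{\mu w}$. Since $\mu w=O(k^4)$, we have $N-10\beta-kw\ge n-E_2>0$ if $C_2$ is large enough. Theorem~\ref{thm:model} and~\eqref{eq:B} complete the proof.
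\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, take $C=\max\{C_1,C_2\}$ and apply Proposition~\ref{prop:thin} or~\ref{prop:thick}, according to which term attains the minimum in $E$.
\end{proof}

\begin{cor}\label{cor:asymptotics}
Let $k\ge2$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] For fixed $k$, we have $\capt(n,k)=n^{k+1}/k!+O(n^k\log^4n)$. Moreover,
\[
\frac{n^k}{(k-1)!}\le n\binom{n+k-1}{k}-\capt(n,k)=O(n^k\log^4n).
\]
\item[(b)] If $k=o(n^{1/3})$, then $\capt(n,k)=(1+o(1))\,n^{k+1}/k!$.
\item[(c)] If $k=o(\sqrt n)$, then $\capt(n,k)=((1+o(1))\,n)^{k+1}/k!$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} gives $(n-E)^{k+1}\le k!\,\capt(n,k)\le(n+k)^{k+1}$. In the three cases, $E+k$ is $O(\log^4n)$, $o(n/k)$, and $o(n)$, respectively. The first inequality in (a) follows from Proposition~\ref{prop:upper} and
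\[
\binom{n+k-1}{k}-\binom{n+k-2}{k}=\binom{n+k-2}{k-1}\ge\frac{n^{k-1}}{(k-1)!}.\qedhere
\]
\end{proof}

\section{Directed Graphs and Open Problems}\label{sec:open}

The proof of Proposition~\ref{prop:upper} also works for directed graphs, and a connected graph can be viewed as a strongly connected directed graph. Hence, for $k\ge2$, Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotics} also hold for strongly connected directed graphs. They do not cover directed graphs with cop number $1$, where the maximum is $\Theta(n^2)$ by \cite{Kin18}.

Two questions remain for undirected graphs. First, we have not determined whether any logarithmic factor is needed in Corollary~\ref{cor:asymptotics}(a). Second, we do not know whether the formula in (b) extends to all $k=o(\sqrt n)$. Our simulation sets aside at least $k^2$ vertices to shelter the robber, so passing $k=n^{1/3}$ would seem to require a shelter whose vertices also take part in the counter.

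\end{document}
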